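\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Power Savings in the Additive Complexity\\ of 0-1 Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The additive complexity of a polynomial is the number of additions and subtractions needed to compute it when all other operations are free. For polynomials of degree $n$ with coefficients in $\{0,1\}$, Savage gave the upper bound $O(n/\log n)$ in 1974, whereas the lower bounds of Rivest, Schnorr and Van de Wiele are of order $n^{1/2-o(1)}$. Savage's bound is optimal for the total number of operations, and it has remained open whether it is also optimal for additions. In this paper, we show that it is not, by a power of $n$. In characteristic zero, every 0-1 polynomial can be computed with $O(n^{3/4}\log^{3/2}n)$ additions and a single division. Without division, and with integer constants only, $O(n^{7/8}\log^5n)$ additions suffice. The exact exponent in characteristic zero is left open. Over fields of any fixed positive characteristic we close the gap, and show that the worst-case additive complexity is $\Theta(\sqrt{n/\log n})$.
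\end{abstract}

\section{Introduction}
Polynomial evaluation is among the oldest problems of algebraic complexity theory. A polynomial $f$ of degree $n$ is known in advance, its coefficients may be preprocessed at no cost, and one seeks a short sequence of arithmetic operations that produces $f(x)$ from $x$. Horner's rule uses $n$ additions, and for generic complex coefficients no program uses fewer, however many multiplications and divisions it performs~\cite{Belaga,BCS}.

The situation changes when the coefficients are restricted to $\{0,1\}$. One may tabulate all 0-1 polynomials of degree less than $\frac12\log n$ and assemble $f$ from shifted table entries. This gives the $O(n/\log n)$ bound of Savage~\cite{Savage}, which is optimal when all operations are counted~\cite{VdW}. When only additions are counted, the known lower bounds are much smaller. Schnorr and Van de Wiele~\cite{SV} proved that some 0-1 polynomials need $\Omega(\sqrt n/\log n)$ additions over $\bC$. Rivest and Van de Wiele~\cite{RV} proved the bound $\Omega(\sqrt{n/\log n})$ for division-free programs with integer constants.

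This paper addresses the resulting gap, and in particular the question of whether some 0-1 polynomials need $n^{1-o(1)}$ additions. The source of the gap is easy to describe. In a program with $k$ additions, each summand may be an arbitrary monomial in the earlier sums, so that the program contains about $k^2$ freely chosen exponents. A counting argument must allow for all of them. An algorithm, on the other hand, can exploit them only by forming long products. Such products have large coefficients, and these must cancel exactly. We show that this cancellation can be arranged for every $f$.

\subsection*{Our Contributions}
\begin{itemize}[leftmargin=*]
\item In characteristic zero, every 0-1 polynomial of degree at most $n$ can be computed with $O(n^{3/4}\log^{3/2}n)$ additions (Theorem~\ref{thm:division}). The program performs one division and uses no constant other than $1$. The same bound holds for all integer polynomials whose coefficients have at most $n^{1/4}$ bits.

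\item A power saving is also possible in the division-free model of~\cite{RV}, where $O(n^{7/8}\log^5n)$ additions suffice (Theorem~\ref{thm:free}). Hence, the above question has a negative answer in both classical models.

\item Over every field of fixed characteristic $p>0$, the worst-case additive complexity of 0-1 polynomials is $\Theta(\sqrt{n/\log n})$, with or without division (Corollary~\ref{cor:charp}). Consequently, the lower bound of~\cite{RV} cannot be improved by an argument that only examines the program modulo a fixed prime.
\end{itemize}

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} contains the definitions, the known tools, and an account of earlier work. Programs with division are treated in Section~\ref{sec:division}, and division-free programs in Section~\ref{sec:free}. Section~\ref{sec:charp} gives the matching bounds in positive characteristic, and Section~\ref{sec:discussion} lists what remains open.

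\section{Preliminaries}\label{sec:prelim}
We first fix the models of computation. We then collect the tools on which the constructions rest, and finally review the literature.

We write $[k]=\{1,\dots,k\}$, and $\log$ is taken to base $2$. The set of integer polynomials of degree less than $N$ is denoted by $\cP_N$. For a polynomial $g$, the coefficient of $x^i$ is $[x^i]g$, and $\|g\|$ is the largest absolute value of a coefficient. The parameters $n$ and $N$ are assumed to be sufficiently large throughout.

\subsection{Problem statement}
A \textit{program} over a field $\bF$ is a finite sequence of elements of $\bF(x)$. Each element is the variable $x$, a constant from $\bF$, or the sum, difference, product or quotient of two earlier elements, where divisors are nonzero in $\bF(x)$. The program \textit{computes} each of its elements. Sums and differences are both called \textit{additions}, and their number is the \textit{cost} of the program.

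\begin{definition}
For $f\in\bF[x]$, the additive complexity $L_\bF(f)$ is the least cost of a program over $\bF$ that computes $f$. For $f\in\bZ[x]$, we let $L_\bZ(f)$ be the least cost of a program that computes $f$ with integer constants and without division. Let $\cB_n$ be the set of polynomials of degree at most $n$ with coefficients in $\{0,1\}$, and put
\[
L_\bF(n)=\max_{f\in\cB_n}L_\bF(f),\qquad L_\bZ(n)=\max_{f\in\cB_n}L_\bZ(f).
\]
\end{definition}

Clearly $L_\bF(n)\le L_\bZ(n)$ for every field $\bF$. Our goal is to estimate these quantities. Note that once some polynomials have been computed, any product of them is free, and so is multiplication by a constant or by a power of $x$.

\subsection{Tools}
Our building blocks in characteristic zero are products of binomials $1-x^j$. A product of $m$ such binomials may have coefficients of $\Omega(m)$ bits, but a suitable random product has much smaller ones. The method of the following lemma comes from the work of Atkinson~\cite{Atkinson}, Odlyzko~\cite{Odlyzko} and Kolountzakis~\cite{Kol} on a problem of Erd\H{o}s and Szekeres. We prove the form that we need.

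\begin{lemma}\label{lem:flat}
There is a number $h_0=h_0(N)=O(N^{1/4}\log^{3/2}N)$ with the following property. Let $1\le m\le\sqrt N$, and let $a_1,\dots,a_{2m}\in\{0,1,2\}$ be independent random variables with $\bE a_j=1-\frac{j}{2m}$. Then, with probability at least $1-N^{-3}$, the polynomial $T=\prod_{j=1}^{2m}(1-x^j)^{a_j}$ satisfies $\|T\|\le2^{h_0}$.
\end{lemma}
\begin{proof}
Let $U(\varphi)=\sum_ja_j\cos j\varphi$. Since the Fej\'er kernel is nonnegative, $\bE U(\varphi)\ge-\frac12$. By Hoeffding's inequality, for each fixed $\varphi$ and $t=5\sqrt{m\ln N}$,
\[
\Pr\left[U(\varphi)<-t-\tfrac12\right]\le e^{-t^2/(4m)}\le N^{-6}.
\]
Apply this at $N^3$ equally spaced points of $[0,2\pi)$, and note that $|U'|\le2N^2$. It follows that with probability at least $1-N^{-3}$ we have $U(\varphi)\ge-(t+1)$ for all $\varphi$.

Suppose that this holds, and let $\rho=1-1/N$. For $|u|=1$ we have $|1-\rho u|^2=(1-\rho)^2+\rho|1-u|^2$, so $|1-u|\le\rho^{-1/2}|1-\rho u|$. Expanding $\ln|1-\rho u|=-\sum_{k\ge1}\operatorname{Re}(\rho u)^k/k$ gives
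\[
\ln|T(e^{i\varphi})|\le2m\ln\frac1\rho-\sum_{k\ge1}\frac{\rho^k}{k}U(k\varphi)\le2+(t+1)\ln N.
\]
The lemma follows, since $\|T\|$ is at most the maximum of $|T|$ on the unit circle.
\end{proof}

The next two results are used only in Section~\ref{sec:charp}.

\begin{theorem}[Hart and Iosevich~\cite{HI}]\label{thm:HI}
If $A\subseteq\bF_q\setminus\{0\}$ and $|A|>q^{3/4}$, then every nonzero element of $\bF_q$ has the form $a_1a_2+a_3a_4$ with $a_1,\dots,a_4\in A$.
\end{theorem}

\begin{theorem}[R\'onyai, Babai and Ganapathy~\cite{RBG}]\label{thm:RBG}
Let $\Phi_1,\dots,\Phi_m$ be polynomials of degree at most $d$ in $v$ variables over a field $\bF$. As $z$ ranges over $\bF^v$, the set $\{i\mid\Phi_i(z)=0\}$ takes at most $\binom{md+v}{v}$ values.
\end{theorem}

\subsection{Related work}
Paterson and Stockmeyer~\cite{PS} studied 0-1 polynomials under a different measure, the number of nonscalar multiplications. They showed that $O(\sqrt n)$ of these suffice, and that this is optimal for division-free programs with integer constants. Lower bounds that allow complex constants are due to Lipton~\cite{Lipton} and Schnorr~\cite{Schnorr}. Evaluation schemes that save multiplications continue to be developed, see e.g.~\cite{AK}, but they use a linear number of additions. A general reference is~\cite{BCS}.

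Additive complexity is best known for bounding the number of real~\cite{BC} and $p$-adic~\cite{Rojas} roots of a polynomial. The resulting lower bounds apply to explicit polynomials, but they are at most logarithmic in the degree. The works closest to ours are~\cite{Savage,RV,SV}. To the best of our knowledge, no upper bound of order $o(n/\log n)$ on $L_\bC(n)$, on $L_\bZ(n)$ or on $L_{\bF_p}(n)$ has appeared before.

Besides the tools above, we use several familiar ideas. Writing an element as a ratio of two differences by the pigeonhole principle is standard in the theory of sum-product estimates~\cite{BKT}. The Fourier argument of Section~\ref{sec:free} follows the division into major and minor arcs of the circle method, and Lemma~\ref{lem:tensor} is modeled on the variable-by-variable proof of the Schwartz--Zippel lemma.

\section{Programs with Division}\label{sec:division}
We do not try to reproduce the coefficients of $f$ directly. In Section~\ref{sec:matching} we reproduce them modulo an arbitrary integer $M$, by a cheap polynomial whose coefficients are only about $N^{1/4}$ bits longer than $M$. When $M$ is large, cheap polynomials are therefore plentiful among all polynomials of their size. In Section~\ref{sec:ratio} we deduce that $f$ is a ratio of two cheap polynomials.

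\subsection{Matching a residue class}\label{sec:matching}
The construction exploits a triangular dependence of coefficients on exponents.

\begin{example}
For $e_1,e_2,e_3\in\{0,1\}$,
\[
(1-x)^{e_1}(1-x^2)^{e_2}(1-x^3)^{e_3}=1-e_1x-e_2x^2+(e_1e_2-e_3)x^3+\cdots.
\]
By choosing $e_1,e_2,e_3$ in this order, one can prescribe three coefficients modulo $2$. Likewise, a single product of degree $O(m^2)$ can have $m$ coefficients prescribed modulo $2$.
\end{example}

Lemma~\ref{lem:flat} applies to random exponents, and not to prescribed ones. We therefore use the products in pairs. Each member of a pair is random, and only their difference carries information about $f$.

\begin{proposition}\label{prop:matching}
There is a positive integer $h=h(N)=O(N^{1/4}\log^{3/2}N)$ such that the following holds. For every integer $1\le M\le2^N$ and every $f\in\cP_N$, there is $G\in\cP_N$ with
\[
G\equiv f\pmod M,\qquad\|G\|\le2^hM,\qquad L_\bZ(G)=O\big(\sqrt N\log(NM)\big).
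\]
Moreover, the program for $G$ uses no constant other than $1$.
\end{proposition}
\begin{proof}
We begin by dividing the coefficient positions into blocks. Put $t_0=0$, and define
\[
m_b=\left\lfloor\tfrac12\sqrt{N-1-t_b}\right\rfloor,\qquad t_{b+1}=t_b+m_b,
\]
stopping at the first index $B$ with $m_B=0$. For $b<B$, block $b$ consists of the positions $t_b+1,\dots,t_{b+1}$. For these $b$ we have $m_b\ge\frac14\sqrt{N-1-t_b}$, so $\sqrt{N-1-t_b}$ drops by at least $\frac18$ at each step. Hence $B\le8\sqrt N$. Since $N-1-t_B\le3$, at most four of the positions $0,\dots,N-1$ lie in no block.

For $b<B$ and $j\in[2m_b]$, choose independent random bits $w_{b,j}$ with
\[
\bE w_{b,j}=\begin{cases}\frac12-\frac{j}{2m_b}&\text{if }j\le m_b,\\[2pt]1-\frac{j}{2m_b}&\text{if }j>m_b,\end{cases}
\qquad\text{and let}\qquad W_b=\prod_{j=1}^{2m_b}(1-x^j)^{w_{b,j}}.
\]
Let $J=\lceil\log(4NM)\rceil$. Each position $i\in[t_B]$ will receive two integers $u_i,u_i'\in[0,2^J)$, whose binary digits are denoted by $u_{i,l}$ and $u'_{i,l}$ for $0\le l<J$. Define
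\[
T_{b,l}=W_b\prod_{j=1}^{m_b}(1-x^j)^{u_{t_b+j,l}},\qquad
T'_{b,l}=W_b\prod_{j=1}^{m_b}(1-x^j)^{u'_{t_b+j,l}},
\]
and
\begin{equation}\label{eq:G0}
G_0=\sum_{b=0}^{B-1}\sum_{l=0}^{J-1}2^lx^{t_b}\big(T_{b,l}-T'_{b,l}\big).
\end{equation}
The products $T_{b,l}$ and $T'_{b,l}$ have constant term $1$ and degree at most $m_b(2m_b+1)+m_b(m_b+1)/2\le4m_b^2$. Thus $G_0\in\cP_N$.

Consider a position $i=t_b+j$ in block $b$. Later blocks contribute nothing to $[x^i]G_0$, because the constant terms in each pair cancel. Also, $[x^j]T_{b,l}$ equals $-u_{i,l}$ plus a quantity determined by $W_b$ and by the digits at earlier positions, and similarly for $T'_{b,l}$. Therefore
\begin{equation}\label{eq:triangular}
[x^i]G_0=u_i'-u_i+\gamma_i,
\end{equation}
where the integer $\gamma_i$ depends only on the bits $w$ and on the numbers $u_{i'},u'_{i'}$ with $i'<i$.

We now treat the positions in increasing order. At position $i$, let $d_i\in[0,M)$ be the residue of $[x^i]f-\gamma_i$ modulo $M$. Choose $u_i$ uniformly, independently of all earlier choices, and set $u_i'=(u_i+d_i)\bmod2^J$. The event $u_i+d_i\ge2^J$ has probability at most $M/2^J\le1/(4N)$. So with probability at least $\frac34$ it occurs for no $i$. In that case~\eqref{eq:triangular} gives $[x^i]G_0\equiv[x^i]f\pmod M$ for all $i\in[t_B]$.

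Conditioned on all choices made before position $i$, each of $u_i$ and $u_i'$ is uniform. Hence each of the two sequences $(u_i)$ and $(u_i')$, taken by itself, consists of independent uniform variables and is independent of the bits $w$. It follows that Lemma~\ref{lem:flat} applies to each of the $2BJ=O(N^{3/2})$ products in~\eqref{eq:G0}. With probability $1-o(1)$, all of them have norm at most $2^{h_0}$.

Fix an outcome with both properties. Obtain $G$ from $G_0$ by adding at most four monomials with coefficients in $[0,M)$, so as to correct the remaining positions. Then $G\equiv f\pmod M$, and
\[
\|G\|\le2B\cdot2^J\cdot2^{h_0}+M\le\big(128N^{3/2}2^{h_0}+1\big)M,
\]
which gives $h=h_0+O(\log N)$. As for the cost, the binomials $1-x^j$ with $j\le2m_0\le\sqrt N$ are computed once, and so is $2=1+1$. After that all products are free, and~\eqref{eq:G0} costs at most $2BJ$. The four monomials cost $O(J)$ by binary expansion.
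\end{proof}

Choosing one such $G$ in each residue class gives a set, denoted by $\cA_{N,M}$, of exactly $M^N$ polynomials that satisfy the norm bound and the cost bound of Proposition~\ref{prop:matching}.

\subsection{A single division}\label{sec:ratio}
\begin{theorem}\label{thm:division}
Let $\bF$ have characteristic zero. If $f\in\bZ[x]$ has degree at most $n$ and $\|f\|\le2^\tau$ for an integer $0\le\tau\le\sqrt n$, then
\[
L_\bF(f)=O\big(n^{3/4}\log^{3/2}n+\tau\sqrt n\big).
\]
The program performs one division and uses no constant other than $1$. In particular, $L_\bF(n)=O(n^{3/4}\log^{3/2}n)$.
\end{theorem}
\begin{proof}
Let $N=2n$, $h=h(N)$, $Z=3(n+2)2^{\tau+h}$ and $M=Z^3+1$. Then $\log M=O(\tau+n^{1/4}\log^{3/2}n)$, and so $M\le2^N$. For $G,G'\in\cA_{N,M}$, the polynomial $G+fG'$ has degree less than $3n$ and norm at most $(n+2)2^{\tau+h}M$. There are at most $(ZM)^{3n}$ such polynomials, whereas the number of pairs $(G,G')$ is $M^{4n}>(ZM)^{3n}$. Hence two distinct pairs satisfy
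\[
G_1+fG_1'=G_2+fG_2'.
\]
We have $G_1'\ne G_2'$, since otherwise also $G_1=G_2$. Thus
\[
f=\frac{G_1-G_2}{G_2'-G_1'},
\]
and the right-hand side costs $O(\sqrt N\log(NM))$ by Proposition~\ref{prop:matching}.
\end{proof}

\section{Division-Free Programs}\label{sec:free}
The proof of Theorem~\ref{thm:division} finds a cheap multiple of $f$ in which the multiplier is a polynomial. In this section we force the multiplier to be an integer. To do so, we add to $\cA_{N,M}$ integer multiples of random products, whose basic property is established in Section~\ref{sec:rational}. The multiplier is found in Section~\ref{sec:multiple} and removed in Section~\ref{sec:remove}.

Throughout the section $N=2^r$ is a power of two, $h=h(N)$, and
\[
H=\lceil N^{3/8}\rceil,\qquad C=2^H,\qquad\Lambda=C^{2r^3}.
\]
Let $\bT=\bR/\bZ$ and $e(t)=e^{2\pi it}$. For $\theta\in\bT^d$, we let $|\theta|$ be the largest distance of a coordinate of $\theta$ from an integer. For $\theta=(\theta_0,\dots,\theta_{N-1})\in\bT^N$ and $g\in\cP_N$, we write $\langle\theta,g\rangle=\sum_i\theta_i\,[x^i]g\in\bT$.

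\subsection{Nearly rational vectors}\label{sec:rational}
\begin{definition}
A vector $\theta\in\bT^d$ is $(Q,\delta)$-rational if $|q\theta|\le\delta$ for some integer $1\le q\le Q$.
\end{definition}

The next lemma will be applied $r$ times in succession. It is therefore essential that the exponent of $Q$ in the new denominator is close to $1$.

\begin{lemma}\label{lem:line}
Let $\alpha,\beta\in\bT^d$. If $\alpha+c\beta$ is $(Q,\delta)$-rational for $r+1$ distinct values $c\in[C]$, then $(\alpha,\beta)\in\bT^{2d}$ is $\big(Q^{1+1/r}C^{r^2},\,4r^2C^2Q^3\delta\big)$-rational.
\end{lemma}
\begin{proof}
Let $c_0<\dots<c_r$ be these values, and let $q_0,\dots,q_r\le Q$ be the corresponding integers. For each of the at most $r^2$ pairs $i<j$, put
\[
q_{ij}=(c_j-c_i)\operatorname{lcm}(q_i,q_j)\le CQ^2.
\]
The identities
\[
(c_j-c_i)\alpha=c_j(\alpha+c_i\beta)-c_i(\alpha+c_j\beta),\qquad
(c_j-c_i)\beta=(\alpha+c_j\beta)-(\alpha+c_i\beta)
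\]
show that $|q_{ij}(\alpha,\beta)|\le2CQ\delta$.

Let $q$ be the greatest common divisor of all the $q_{ij}$, and write $q=\sum n_{ij}q_{ij}$ with integers $n_{ij}$. We may assume that all coefficients other than $n_{01}$ lie in $[0,q_{01})$. Then $|n_{01}|\le r^2CQ^2$, and so $\sum|n_{ij}|\le2r^2CQ^2$. It follows that $|q(\alpha,\beta)|\le4r^2C^2Q^3\delta$.

It remains to bound $q$. Let $p$ be a prime and $v_p$ the $p$-adic valuation. Choose $i<j$ so that $v_p(q_i)$ and $v_p(q_j)$ are the two smallest among $v_p(q_0),\dots,v_p(q_r)$. At least $r$ of these $r+1$ valuations are no smaller than $v_p(\operatorname{lcm}(q_i,q_j))$, and hence
\[
v_p(q)\le v_p(q_{ij})\le v_p(c_j-c_i)+\frac1r\sum_{l=0}^rv_p(q_l).
\]
As this holds for every $p$, we get $q\le\prod_{i<j}(c_j-c_i)\cdot(q_0\cdots q_r)^{1/r}\le C^{r^2}Q^{1+1/r}$.
\end{proof}

Now consider the random polynomial
\begin{equation}\label{eq:S}
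S=\prod_{j=0}^{r-1}\big(1+c_jx^{2^j}\big),
\end{equation}
where $c_0,\dots,c_{r-1}$ are independent and uniform in $[C]$. It satisfies $S\in\cP_N$, $\|S\|\le C^r$ and $L_\bZ(S)\le r$.

\begin{lemma}\label{lem:tensor}
If $\theta\in\bT^N$ is not $(\Lambda,\Lambda^{-2})$-rational, then $\Pr\big[|\langle\theta,S\rangle|\le\Lambda^{-4r-2}\big]\le r^2/C$.
\end{lemma}
\begin{proof}
Let $Q_0=1$, $Q_{j+1}=Q_j^{1+1/r}C^{r^2}$, and $\delta_j=\Lambda^{4(j-r)-2}$. Since $\log_CQ_r=r^3\big((1+1/r)^r-1\big)\le2r^3$, we have $Q_j\le\Lambda$ for $j\le r$. Since also $4r^2C^2\le\Lambda$, we have $4r^2C^2Q_j^3\delta_j\le\delta_{j+1}$ for $j<r$.

Put $\theta^{(r)}=\theta$. For $j=r-1,\dots,0$, split $\theta^{(j+1)}=(\alpha,\beta)$ into two halves of length $2^j$, and let $\theta^{(j)}=\alpha+c_j\beta$. Then $\theta^{(0)}=\langle\theta,S\rangle$, and $\theta^{(j+1)}$ is independent of $c_j$. By assumption, $\theta^{(r)}$ is not $(Q_r,\delta_r)$-rational. By Lemma~\ref{lem:line}, if $\theta^{(j+1)}$ is not $(Q_{j+1},\delta_{j+1})$-rational, then at most $r$ values of $c_j$ make $\theta^{(j)}$ a $(Q_j,\delta_j)$-rational vector. So with probability at least $1-r^2/C$, the element $\theta^{(0)}$ is not $(1,\delta_0)$-rational, that is, $|\theta^{(0)}|>\delta_0$.
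\end{proof}

\subsection{Computing an integer multiple}\label{sec:multiple}
For a random polynomial $Y\in\cP_N$ with finitely many values, let $\nu_Y(\theta)=|\bE\,e(\langle\theta,Y\rangle)|^2$. If $Y'$ is an independent copy of $Y$, then Parseval's identity gives
\begin{equation}\label{eq:parseval}
\int_{\bT^N}\nu_Y(\theta)\,d\theta=\Pr[Y=Y'].
\end{equation}
This probability is at least the reciprocal of the number of values of $Y$. For a positive integer $K$ we also use the kernel
\[
\kappa_K(t)=\Big|\frac1K\sum_{a=0}^{K-1}e(at)\Big|^2\le\min\big\{1,(2K|t|)^{-2}\big\},\qquad t\in\bT.
\]

\begin{proposition}\label{prop:multiple}
For every $g\in\cP_N$ with $\|g\|\le2^{h+1}$, there is an integer $1\le\lambda\le8\Lambda^2$ such that $L_\bZ(\lambda g)=O(N^{7/8}r^4)$.
\end{proposition}
\begin{proof}
Set
\[
K=\Lambda^{4r+3},\qquad s=\left\lceil\frac{2N(h+3)+2}{H}\right\rceil,\qquad M=sKC^r.
\]
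Then $s=O(N^{7/8}r^{3/2})$ and $\log M=O(N^{3/8}r^4)$, so $M\le2^N$. Given polynomials $S_1,\dots,S_s$ of the form~\eqref{eq:S}, let
\[
Y=X+a_1S_1+\dots+a_sS_s,
\]
where $X$ is uniform in $\cA_{N,M}$, each $a_i$ is uniform in $\{0,\dots,K-1\}$, and all of these are independent. Then
\[
\nu_Y(\theta)=\nu_X(\theta)\prod_{i=1}^s\kappa_K(\langle\theta,S_i\rangle),\qquad\int\nu_X=M^{-N}.
\]
Since $\|Y\|\le2^hM+M$, it follows from~\eqref{eq:parseval} that for every choice of the $S_i$,
\begin{equation}\label{eq:mass}
V\triangleq\int\nu_Y\ge(2^{h+3}M)^{-N}.
\end{equation}

Let $\mathfrak m\subseteq\bT^N$ be the set of vectors that are not $(\Lambda,\Lambda^{-2})$-rational. For $\theta\in\mathfrak m$, Lemma~\ref{lem:tensor} gives
\[
\bE_S\,\kappa_K(\langle\theta,S\rangle)\le r^2/C+\Lambda^{-2}\le2^{-H/2}.
\]
If $S_1,\dots,S_s$ are drawn independently, the expectation of $\int_{\mathfrak m}\nu_Y$ is therefore at most $2^{-sH/2}M^{-N}\le\frac12(2^{h+3}M)^{-N}$. Fix $S_1,\dots,S_s$ for which the integral does not exceed this bound. By~\eqref{eq:mass}, the integral of $\nu_Y$ outside $\mathfrak m$ is then at least $V/2$. Hence there is $q\in[\Lambda]$ such that the set $\mathfrak M=\{\theta\mid|q\theta|\le\Lambda^{-2}\}$ satisfies
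\begin{equation}\label{eq:major}
\int_{\mathfrak M}\nu_Y\ge\frac{V}{2\Lambda}.
\end{equation}

For $\theta\in\mathfrak M$ we have $|\langle\theta,qg\rangle|\le N2^{h+1}\Lambda^{-2}\le1/(64\Lambda)$, because $h=o(H)$. Every term of the sum defining $\kappa_{8\Lambda}(\langle\theta,qg\rangle)$ then has real part at least $\cos(\pi/4)$, and so $\kappa_{8\Lambda}(\langle\theta,qg\rangle)\ge\frac12$. Let $a$ be uniform in $\{0,\dots,8\Lambda-1\}$ and independent of $Y$, and let $(Y',a')$ be an independent copy of $(Y,a)$. By~\eqref{eq:parseval} and~\eqref{eq:major},
\[
\Pr[Y+aqg=Y'+a'qg]=\int\nu_Y(\theta)\,\kappa_{8\Lambda}(\langle\theta,qg\rangle)\,d\theta\ge\frac{V}{4\Lambda}.
\]
The outcomes with $a=a'$ contribute exactly $V/(8\Lambda)$ to this probability. So equality also occurs for some outcome with $a\ne a'$. With $\lambda=|a-a'|q$, this outcome gives
\[
\lambda g=G-G'+b_1S_1+\dots+b_sS_s
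\]
for some $G,G'\in\cA_{N,M}$ and $b_1,\dots,b_s\in\bZ$. The right-hand side costs $O(\sqrt N\log(NM)+sr)=O(N^{7/8}r^4)$.
\end{proof}

\subsection{Removing the multiplier}\label{sec:remove}
If rational constants were allowed, we could now multiply by $1/\lambda$. To remain within the integers, we produce several cheap multiples of $f$ whose multipliers have no common prime factor.

\begin{theorem}\label{thm:free}
$L_\bZ(n)=O(n^{7/8}\log^5n)$.
\end{theorem}
\begin{proof}
Let $f\in\cB_n$, and choose $N=2^r$ with $n<N\le2n$. We define integers $\lambda_0,\dots,\lambda_r\in[8\Lambda^2]$, beginning with $\lambda_0=1$. Given $\lambda_{j-1}$, let $M_j=\lambda_{j-1}^2\le2^N$. Proposition~\ref{prop:matching} gives a decomposition
\[
f=G_j+M_jg_j,\qquad g_j\in\cP_N,\qquad\|g_j\|\le2^h+1,\qquad L_\bZ(G_j)=O(N^{7/8}r^3).
\]
Let $\lambda_j$ be the multiplier that Proposition~\ref{prop:multiple} provides for $g_j$. Put $d_j=\gcd(\lambda_j,M_j)$ and $\mu_j=\lambda_j/d_j$. Then
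\[
\mu_jf=\mu_jG_j+\frac{M_j}{d_j}\cdot\lambda_jg_j,
\]
and hence $L_\bZ(\mu_jf)=O(N^{7/8}r^4)$.

If a prime $p$ divides $\mu_j$, then $v_p(\lambda_j)\ge2v_p(\lambda_{j-1})+1$. A prime dividing all of $\mu_1,\dots,\mu_r$ would therefore satisfy $v_p(\lambda_r)\ge2^r-1=N-1$. This is impossible, since $\log\lambda_r=O(N^{3/8}r^3)$. Thus $\gcd(\mu_1,\dots,\mu_r)=1$, and $f$ is an integer linear combination of $\mu_1f,\dots,\mu_rf$. Its cost is $O(N^{7/8}r^5)$.
\end{proof}

\section{Positive Characteristic}\label{sec:charp}
Over $\bF_p$ the coefficients of a product cannot grow, and this makes it possible to exploit the exponents fully. In this section the prime $p$ is fixed, and the implied constants may depend on it.

\subsection{An upper bound}
We expand $f$ in powers of an irreducible polynomial, chosen so that each digit of the expansion costs a single addition.

\begin{theorem}\label{thm:charp}
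Every $f\in\bF_p[x]$ of degree at most $n$ is computed by a division-free program over $\bF_p$ of cost $O(\sqrt{n/\log n})$.
\end{theorem}
\begin{proof}
Let $R(n)$ be the worst-case cost, and let $k=\lceil\sqrt{n/\log n}\rceil$. As in~\cite{Savage}, we first compute all polynomials of degree less than $t=\lfloor\frac14\log_pn\rfloor$. Each is obtained from an earlier one by adding a monomial, so this costs at most $n^{1/4}$. Afterwards, any polynomial of degree $j$ costs at most $j/t$ further additions.

Recall that there are at least $p^j/(2j)$ monic irreducible polynomials of degree $j$ over $\bF_p$. We may thus choose distinct monic irreducibles $\pi_1,\dots,\pi_k$ of degree $d=\lceil\log_pn\rceil$, and compute them at total cost $O(k)$. Let $E=\lceil n^{1/8}\rceil$. The $E^k$ distinct polynomials in
\[
\cS=\{\pi_1^{e_1}\cdots\pi_k^{e_k}\mid0\le e_i<E\}
\]
are now free. Their degrees are at most $D=kEd$, and $2D\le n^{2/3}$.

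Let $m=\lfloor k\log_pE\rfloor=\Theta(\sqrt{n\log n})$ and $q=p^m\le|\cS|$. Let $\psi$ be a uniformly random monic irreducible of degree $m$. A nonzero polynomial of degree at most $D$ has at most $D/m$ such factors, so it is divisible by $\psi$ with probability at most $2D/q$. We can therefore fix $\psi$ so that two independent uniform elements of $\cS$ are congruent modulo $\psi$ with probability at most $(2D+1)/q$. The image of $\cS$ in $\bF_p[x]/(\psi)\cong\bF_q$ then has at least $q/(2D+1)>q^{3/4}$ elements, all nonzero since $m>d$. By Theorem~\ref{thm:HI}, every nonzero residue modulo $\psi$ has a representative $s_1s_2+s_3s_4$ with $s_i\in\cS$. So every residue has a representative of degree at most $2D$ that costs at most one addition. The polynomial $\psi$ itself costs at most $m/t=O(k)$.

Put $f_0=f$. As long as $\deg f_j>2D$, write $f_j=g_j+\psi f_{j+1}$, where $g_j$ is such a representative of $f_j$. Each step lowers the degree by $m$, and recovering $f_j$ from $f_{j+1}$ costs at most two additions. There are at most $n/m=O(k)$ steps, and therefore
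\[
R(n)\le O\big(\sqrt{n/\log n}\big)+R\big(\lfloor n^{2/3}\rfloor\big).
\]
Two applications of this inequality leave a polynomial of degree at most $n^{4/9}$, which is computed by Horner's rule.
\end{proof}

\subsection{A lower bound}
We need a lower bound that allows division and constants from an arbitrary extension field. The argument below is an adaptation of the counting arguments of~\cite{RV,SV}, and it applies in characteristic zero as well.

\begin{proposition}\label{prop:lower}
Let $\bF$ have characteristic $0$ or $p$, and let $1\le k\le n$. At most $n^{O(k^2)}$ polynomials $f\in\cB_n$ satisfy $L_\bF(f)\le k$. Hence $L_\bF(f)=\Omega(\sqrt{n/\log n})$ for all but a vanishing fraction of $f\in\cB_n$.
\end{proposition}
\begin{proof}
Enlarging the field cannot increase the cost, so assume that $\bF$ is infinite. For each $f$ in question fix a program of cost at most $k$. By replacing sums that vanish with the constant $0$ and appending copies of $x+0$, we may assume that it has exactly $k$ additions, with nonzero results $u_1,\dots,u_k$. Let $u_0=x$. Every element of the program is a constant times a product of integer powers of the $u_j$ computed so far.

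Choose $\xi\in\bF$ that is neither a zero nor a pole of any $u_j$ in any of these finitely many programs. Put $v_j=u_j(\xi+y)/u_j(\xi)\in1+y\bF[[y]]$. Then $v_0=1+y/\xi$, and
\begin{equation}\label{eq:normal}
v_i=z_i\prod_{j<i}v_j^{a_{ij}}+(1-z_i)\prod_{j<i}v_j^{b_{ij}}\quad(i\in[k]),\qquad
f(\xi+y)=z_0\prod_{j\le k}v_j^{c_j},
\end{equation}
for some $z_0,\dots,z_k\in\bF$ and $(k+1)^2$ integer exponents. The polynomial $f$ is determined by these equations modulo $y^{n+1}$.

Suppose that the characteristic is $p$, and let $P$ be the power of $p$ with $n<P\le pn$. Since $v_j^P\equiv1\pmod{y^{n+1}}$, the exponents matter only modulo $P$, which leaves $n^{O(k^2)}$ choices. Fix one choice, and regard the $z_i$ in~\eqref{eq:normal} as indeterminates. Say that a series has \textit{slope} $\sigma$ if, for every $t$, its coefficient of $y^t$ is a polynomial of degree at most $\sigma t$ in the indeterminates. Among series with constant term $1$, this property is preserved by products and inverses. By induction, $v_i$ has slope $i$. Truncate the last product in~\eqref{eq:normal} after $y^n$ and substitute $y=x-\xi$. This expresses the $n+1$ coefficients of $f$ as the values of fixed polynomials of degree at most $kn+1$ in $z_0,\dots,z_k$. An element of $\cB_n$ is determined by which of its coefficients vanish, so Theorem~\ref{thm:RBG} leaves $n^{O(k)}$ possibilities for $f$.

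In characteristic zero, regard the exponents as indeterminates too, by means of the series $v^a=\sum_{l\ge0}\binom al(v-1)^l$. If $v$ has slope $\sigma$, then $v^a$ has slope $\sigma+1$. Thus $v_i$ has slope $2i$, and the coefficients of $f$ are the values of fixed polynomials of degree at most $(2k+1)n+1$ in $(k+1)(k+2)$ variables. Theorem~\ref{thm:RBG} again gives the bound $n^{O(k^2)}$. The last assertion follows since $|\cB_n|=2^{n+1}$.
\end{proof}

Combining Theorem~\ref{thm:charp} with Proposition~\ref{prop:lower} gives the following.

\begin{corollary}\label{cor:charp}
For every field $\bF$ of characteristic $p$, we have $L_\bF(n)=\Theta(\sqrt{n/\log n})$. The same holds if division is forbidden.
\end{corollary}

\section{Discussion}\label{sec:discussion}
We showed that 0-1 polynomials never need $n^{1-o(1)}$ additions, and we determined the order of their worst-case additive complexity in fixed positive characteristic. We have not determined it in characteristic zero, where the bounds now read
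\[
\Omega\big(\sqrt{n/\log n}\big)\le L_\bC(n)\le O\big(n^{3/4}\log^{3/2}n\big),\qquad
L_\bC(n)\le L_\bZ(n)\le O\big(n^{7/8}\log^5n\big).
\]

The factor that separates Theorem~\ref{thm:division} from $\sqrt n$ is the excess bit length $h$ in Proposition~\ref{prop:matching}. A version of that proposition with the same cost and $h=N^{o(1)}$ would give $L_\bC(n)=n^{1/2+o(1)}$. We do not know whether one exists. In the other direction, Corollary~\ref{cor:charp} shows that a better lower bound would have to distinguish characteristic zero from every fixed positive characteristic. It is also open whether division really helps, that is, whether $L_\bC(n)$ and $L_\bZ(n)$ have different exponents.

Finally, our programs save additions at the expense of multiplications, as they must in view of~\cite{VdW}. Those of Theorems~\ref{thm:division} and~\ref{thm:free} are obtained from collision arguments, and finding them from the coefficients of $f$ in polynomial time is a further open problem.

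\begin{thebibliography}{99}
\bibitem{AK} T.~D. Ahle and J.~B.~T. Knudsen, ``Fast evaluation of polynomials with rational preprocessing,'' arXiv:2609.06022, 2026.
\bibitem{Atkinson} F.~V. Atkinson, ``On a problem of Erd\H{o}s and Szekeres,'' \emph{Canad. Math. Bull.}, vol.~4, pp.~7--12, 1961.
\bibitem{Belaga} E.~G. Belaga, ``Some problems involved in the computation of polynomials,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~123, pp.~775--777, 1958.
\bibitem{BC} A.~Borodin and S.~Cook, ``On the number of additions to compute specific polynomials,'' \emph{SIAM J. Comput.}, vol.~5, pp.~146--157, 1976.
\bibitem{BKT} J.~Bourgain, N.~Katz, and T.~Tao, ``A sum-product estimate in finite fields, and applications,'' \emph{Geom. Funct. Anal.}, vol.~14, pp.~27--57, 2004.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi, \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{HI} D.~Hart and A.~Iosevich, ``Sums and products in finite fields: an integral geometric viewpoint,'' \emph{Contemp. Math.}, vol.~464, pp.~129--135, 2008.
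\bibitem{Kol} M.~N. Kolountzakis, ``On nonnegative cosine polynomials with nonnegative integral coefficients,'' \emph{Proc. Amer. Math. Soc.}, vol.~120, pp.~157--163, 1994.
\bibitem{Lipton} R.~J. Lipton, ``Polynomials with 0-1 coefficients that are hard to evaluate,'' in \emph{Proc. 16th FOCS}, 1975, pp.~6--10.
\bibitem{Odlyzko} A.~M. Odlyzko, ``Minima of cosine sums and maxima of polynomials on the unit circle,'' \emph{J. London Math. Soc. (2)}, vol.~26, pp.~412--420, 1982.
\bibitem{PS} M.~S. Paterson and L.~J. Stockmeyer, ``On the number of nonscalar multiplications necessary to evaluate polynomials,'' \emph{SIAM J. Comput.}, vol.~2, pp.~60--66, 1973.
\bibitem{RV} R.~L. Rivest and J.-P. Van de Wiele, ``An $\Omega((n/\lg n)^{1/2})$ lower bound on the number of additions necessary to compute 0-1 polynomials over the ring of integer polynomials,'' \emph{Inform. Process. Lett.}, vol.~8, no.~4, 1979.
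\bibitem{Rojas} J.~M. Rojas, ``Additive complexity and the roots of polynomials over number fields and $p$-adic fields,'' arXiv:math/0201154, 2002.
\bibitem{RBG} L.~R\'onyai, L.~Babai, and M.~K. Ganapathy, ``On the number of zero-patterns of a sequence of polynomials,'' \emph{J. Amer. Math. Soc.}, vol.~14, pp.~717--735, 2001.
\bibitem{Savage} J.~E. Savage, ``An algorithm for the computation of linear forms,'' \emph{SIAM J. Comput.}, vol.~3, pp.~150--158, 1974.
\bibitem{Schnorr} C.~P. Schnorr, ``Improved lower bounds on the number of multiplications/divisions which are necessary to evaluate polynomials,'' \emph{Theoret. Comput. Sci.}, vol.~7, pp.~251--261, 1978.
\bibitem{SV} C.~P. Schnorr and J.-P. Van de Wiele, ``On the additive complexity of polynomials,'' \emph{Theoret. Comput. Sci.}, vol.~10, pp.~1--18, 1980.
\bibitem{VdW} J.-P. Van de Wiele, ``An optimal lower bound on the number of total operations to compute 0-1 polynomials over the field of complex numbers,'' in \emph{Proc. 19th FOCS}, 1978.
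\end{thebibliography}
\end{document}
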